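\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Solving the 3D Heat Equation with Certified Remeshing Warm Starts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Variational quantum algorithms (VQAs) for stationary heat transfer lose accuracy as the mesh is refined. The Cascade warm start of Donachie et al.\ reaches at best 74\% energy accuracy in simulations on 15 qubits, and has no guarantee. We construct a remeshing warm start whose energy accuracy is provably at least $1-\varepsilon$ on any number $n=3L$ of qubits. It applies to bodies made of a fixed number of axis-parallel boxes, with mixed boundary conditions and arbitrary conductivities. No bound depends on the contrast between the materials. A core of $O(\log n+\log\log(1/\varepsilon))$ qubits is expanded by fixed remeshing gates, without ancillas or postselection. The gate count and the classical arithmetic needed to find the core are polynomial in $n$ and $\log(1/\varepsilon)$. The core dimension per axis is asymptotically optimal up to a factor smaller than two, and has the optimal constant for a single box. For a homogeneous cube with two faces at fixed temperature and two flux patches, the guarantee on 15 qubits is 90\% with 288 amplitudes and 97.9\% with 512.
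\end{abstract}

\section{Introduction}
Near-term quantum processors have few qubits and run short circuits. They are nevertheless attractive for partial differential equations, since $n$ qubits hold a field on $2^n$ mesh nodes. A VQA looks for this field by minimizing its energy over a family of circuits \cite{Sato}. The difficulty is to choose a family that contains a good state, and then to find that state.

Donachie, Remond, Mathorel and Kazymyrenko \cite{DRMK} approach this by remeshing. Their Cascade protocol optimizes on a coarse mesh, adds one qubit per axis with a Hadamard gate, and optimizes again. For the 3D heat equation on 15 qubits, it raises the mean energy accuracy to 72.1\%, against 54.7\% for the best uniform start. Its accuracy still falls at each refinement.

Recent work improves other parts of the picture. Jin et al.\ \cite{Jin} train in the sine basis of the constant-coefficient Dirichlet Laplacian and report better fidelities numerically. Guzman et al.\ \cite{Guzman} give smoother upsampling circuits. Outside the variational setting, preconditioned solvers remove the polynomial dependence on the mesh size \cite{DP,Suresh,Kath}. They allow more general materials than we do, but their cost grows with the conductivity contrast, which Kath et al.\ \cite{Kath} identify as a key remaining obstacle. Tensor rank bounds also yield small circuits. Polylogarithmic bounds are known for corner singularities in 2D \cite{KS} and point singularities in 3D \cite{MRS}, with constants that depend on the regularity of the solution. Separation ranks for jumping coefficients were studied in \cite{DKOT}. Reduced models that are uniform in the contrast were built in \cite{CDDS}, for a fixed load and from basis functions that themselves require PDE solves.

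In this work, we give a warm start that attains any prescribed energy accuracy at polynomial cost. The guarantee covers 3D composites with edge and vertex singularities, and its constants are explicit and independent of all material data. We know of no earlier guarantee with these properties. We also prove a lower bound on the dimension needed along each axis.

Several ingredients come from numerical analysis. Zolotarev's rational functions were used to design optimal grids by Druskin, Knizhnerman and coauthors \cite{IDK,ADK}, who also applied such grids one direction at a time in piecewise homogeneous media. The midpoint form of linear elements is exploited in \cite{GDV}. Our circuits use the sequential preparation of matrix product states \cite{Schon}, and classical pre-optimization of circuits is an established idea \cite{Rudolph}. Our main step is a relative energy estimate on a slab that preserves the end values exactly, allows sources, and holds for every transverse eigenvalue. This removes all dependence on the materials.

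Finally, since the warm start is computed classically, we claim no quantum speedup. The construction instead supplies certified target states of any size for the hardware benchmark proposed in \cite{DRMK}. All our accuracies are proved bounds for noiseless circuits, and we report no simulations.

\section{Problem and Method}
\subsection{Problem definition}
We use $N=2^L$ nodes per axis, hence $n=3L$ qubits, and measure lengths in mesh units. Let $V\cong\R^N$ be the continuous piecewise affine functions on $[0,N-1]$ with integer knots. The trilinear finite element space on $\Omega=[0,N-1]^3$ is $V\otimes V\otimes V$. A function is encoded by the state whose amplitudes are proportional to its nodal values.

Each axis is divided by integer \emph{cuts}, which include $0$ and $N-1$, into at most $B$ intervals called \emph{slabs}. This divides $\Omega$ into boxes. A \emph{face} is a closed face of a box, either inside $\Omega$ or on its boundary. We consider
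\begin{align}
a(v,w)&=\int_\Omega\Big(\sum_{d\in\{x,y,z\}}\kappa_d\,\partial_dv\,\partial_dw+\sigma vw\Big)+\sum_{F}\beta_F\int_Fvw,\\
f(v)&=\int_\Omega gv+\sum_F\int_Fg_Fv-a(u_D,v),
\end{align}
where $F$ runs over the faces. The data are as follows.
\begin{itemize}
\item The conductivities $\kappa_d>0$ and the absorption $\sigma\ge0$ are constant on each box. The heat transfer coefficients $\beta_F\ge0$ are constants.
\item The source $g$ on each box and the flux $g_F$ on each face are affine in each variable.
\item The temperature is prescribed on a union $\Gamma$ of faces, by a continuous function $u_D$ that is trilinear on each box.
\end{itemize}
Let $U$ be the finite element functions that vanish on $\Gamma$. We call the problem \emph{admissible} if $a$ is positive definite on $U$ and $f$ is nonzero on $U$. Its solution $u\in U$ satisfies $a(u,v)=f(v)$ for all $v\in U$, and the temperature is $u+u_D$.

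Write $\|v\|^2=a(v,v)$. On real states, the cost function of \cite{Sato,DRMK} is $C(v)=-f(v)^2/(2\|v\|^2)$. The energy accuracy of \cite{DRMK} is
\begin{equation}\label{eq:acc}
\Acc(v)=\frac{C(v)}{C(u)}=\frac{a(u,v)^2}{\|u\|^2\|v\|^2}=1-\min_{\tau\in\R}\frac{\|u-\tau v\|^2}{\|u\|^2}.
\end{equation}
The Galerkin solution $u'$ in a subspace of $U$ is the $a$-orthogonal projection of $u$. It has the best accuracy in that subspace, namely $\|u'\|^2/\|u\|^2$.

\subsection{The choice of the Ansatz}
Hadamard gates extend a field by constants. We use affine functions and a few exponentials instead, with decay rates given by a classical theorem.

We use the following form of Zolotarev's bound \cite[Sect.~3]{BT}. For $0<\alpha<1$ and $k\ge1$, there are distinct $p_1,\dots,p_k\in(\alpha,1)$, given explicitly by Jacobi elliptic functions, such that
\begin{equation}\label{eq:zol}
\max_{\alpha\le x\le1}\ \prod_{i=1}^k\Big(\frac{x-p_i}{x+p_i}\Big)^2\le4\exp\Big(-\frac{\pi^2k}{\ln(4/\alpha)}\Big).
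\end{equation}
The next lemma is its standard consequence for rational Krylov spaces \cite{DKZ}.

\begin{lemma}\label{lem:krylov}
Let $-\infty\le e_1<e_2<e_3<e_4<\infty$ and set
\[
\gamma=\frac{e_3-e_1}{e_4-e_1}\cdot\frac{e_4-e_2}{e_3-e_2},\qquad
\zeta=4\exp\Big(-\frac{\pi^2k}{\ln(16\gamma)}\Big),
\]
where the first quotient is $1$ if $e_1=-\infty$. There are distinct $y_1,\dots,y_k\in(e_1,e_2)$ with the following property. Let $T$ be self-adjoint with spectrum in $[e_3,e_4]$, let $y\in[e_1,e_2]$ be finite, and let $z=(T-y)^{-1}b$. Then some $\tilde z\in\spn_i\{(T-y_i)^{-1}b\}$ satisfies $z-\tilde z=h(T)z$, for a function $h$ with $|h|\le\zeta$ on $[e_3,e_4]$.
\end{lemma}
\begin{proof}
Define $\alpha\in(0,1)$ by $\gamma=(1+\alpha)^2/(4\alpha)$, so that $4/\alpha\le16\gamma$. By equality of cross-ratios, a M\"obius map sends $e_1,e_2,e_3,e_4$ to $-1,-\alpha,\alpha,1$. Composing $\prod_i(x-p_i)/(x+p_i)$ with it gives a rational function $\mathcal R$. This function is finite at infinity and has $k$ simple poles $y_i\in(e_1,e_2)$. By \eqref{eq:zol}, $|\mathcal R|\le\zeta^{1/2}$ on $[e_3,e_4]$ and $|\mathcal R|\ge\zeta^{-1/2}$ on $[e_1,e_2]$.

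If $y$ is a pole, take $h=0$. Otherwise take $h=\mathcal R/\mathcal R(y)$. Then $(1-h(x))/(x-y)$ vanishes at infinity and has only the simple poles $y_i$. It is therefore a linear combination of the functions $1/(x-y_i)$. \qed
\end{proof}

We apply the lemma with $(e_1,e_2,e_3,e_4)=(-\infty,-1/12,0,(N-1)^2/\pi^2)$. Here $16\gamma=16+192(N-1)^2/\pi^2\le20N^2$, so
\begin{equation}\label{eq:zeta}
\zeta^2\le16\exp\Big(-\frac{2\pi^2k}{\ln(20N^2)}\Big).
\end{equation}
Put $t_i=-1/y_i\in(0,12)$ and $\rho_i=(2-\sqrt{t_i})/(2+\sqrt{t_i})\in(-1,1)$. On a slab with nodes $j=0,\dots,m$, define, with $0^0=1$,
\begin{equation}\label{eq:space}
\mathcal E_m=\spn\{1,\ j,\ \rho_i^{\,j},\ \rho_i^{\,m-j}:1\le i\le k\}.
\end{equation}
Let $X\subset V$ consist of the functions whose restriction to each $x$-slab lies in the corresponding $\mathcal E_m$. Define $Y$ and $Z$ likewise. A function in one of these spaces is determined by its values at the cuts and at most $2k$ further coefficients per slab. Each space thus has dimension at most
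\[
r=(2k+1)B+1 .
\]
Our ansatz is $X\otimes Y\otimes Z$. It is produced from a small \emph{core} register by remeshing each axis separately.

\begin{lemma}\label{lem:circuit}
For any $\rho_1,\dots,\rho_k\in(-1,1)$, let $X'\ne\{0\}$ be a subspace of the resulting space $X$. There is a circuit on $L$ qubits, with $O(Lr^2)$ CNOT and one-qubit gates, that maps the first $\dim X'$ basis states to an orthonormal basis of $X'\subset\R^N$.
\end{lemma}
\begin{proof}
Split the nodes into consecutive blocks of length $2^l$. Let $X_l\subset\R^{2^l}$ be the span of the restrictions of all functions in $X'$ to all blocks. Then $X_L=X'$ and $X_l\subset\R^2\otimes X_{l-1}$.

Blocks with no cut strictly inside all give restrictions in the same space $\mathcal E_{2^l-1}$. A block with $c\ge1$ cuts strictly inside adds at most $(c+1)(2k+2)\le2c(2k+2)$ dimensions. There are at most $B-1$ interior cuts, so $\dim X_l\le R:=(2B-1)(2k+2)=O(r)$.

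Let $q=\lceil\log_2R\rceil$. Any unitary on $p$ qubits can be built exactly from $O(4^p)$ CNOT and one-qubit gates, without ancillas \cite{SBM}. This settles the case $q\ge L$.

If $q<L$, let $J_q$ be the identity of $\R^{2^q}$. For $l>q$, let the columns of $J_l$ be an orthonormal basis of $X_l$. Then
\begin{equation}\label{eq:stage}
J_l=(I_2\otimes J_{l-1})M_l,\qquad M_l=(I_2\otimes J_{l-1})^{\mathsf T}J_l,
\end{equation}
and $M_l$ is an isometry. It extends to a gate on a $q$-qubit register and one fresh qubit. This gate outputs one position bit and a new $q$-qubit register. Applying $M_L,\dots,M_{q+1}$ in turn implements $J_L$, and the last register holds the $q$ lowest position bits. Each stage costs $O(4^q)=O(r^2)$ gates. \qed
\end{proof}

Each stage doubles the resolution along one axis, as in the Cascade protocol. Unlike there, the stages are never trained.

\section{Results}
\subsection{Hadamard start}
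We first explain why a different remeshing is needed. Consider pure conduction in a homogeneous cube. After a Hadamard remeshing, the state $v\in U$ is constant on each $2\times2\times2$ block of nodes. Hence $\partial_dv$ vanishes on every second layer of cells normal to the axis $d$. Let $O_d$ be the union of the remaining layers. The Cauchy--Schwarz inequality in \eqref{eq:acc} gives
\[
\Acc(v)\le\frac{\sum_d\int_{O_d}|\partial_du|^2}{\sum_d\int_\Omega|\partial_du|^2}.
\]
After rescaling to the unit cube, the indicator of $O_d$ converges weakly-$*$ to $1/2$. The bound therefore tends to $1/2$ whenever the discrete solutions converge in $H^1$ to a nonconstant limit. However good the coarse state is, about half of the energy must then be recovered by training at every level.

\subsection{A single slab}
Call a function on a slab a \emph{bubble} if it vanishes at both ends. All functions in this subsection are piecewise affine with integer knots. Write $\delta v_j=v_{j+1}-v_j$ and $\bar v_j=(v_j+v_{j+1})/2$, and set
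\[
A(v,w)=\sum_j\delta v_j\,\delta w_j,\qquad S(v,w)=\sum_j\bar v_j\bar w_j,\qquad\langle v,w\rangle_t=A(v,w)+tS(v,w).
\]
We write $\|v\|_t^2=\langle v,v\rangle_t$. Integration over each cell gives $\int vw=S(v,w)+A(v,w)/12$. Thus, for every $\lambda\ge0$,
\begin{equation}\label{eq:mid}
\int(v'w'+\lambda vw)=\Big(1+\frac\lambda{12}\Big)\langle v,w\rangle_t,\qquad t=\frac{\lambda}{1+\lambda/12}\in[0,12).
\end{equation}

For $s>0$ and $\rho=(2-s)/(2+s)$, the sequence $e_j=\rho^j$ satisfies $\delta e=-s\bar e$. The product rule $\delta(vw)=\bar v\,\delta w+\bar w\,\delta v$ for nodal sequences then gives
\begin{equation}\label{eq:harm}
\langle e,\varphi\rangle_{s^2}=-s\sum_j\delta(e\varphi)_j=0\qquad\text{for every bubble }\varphi.
\end{equation}
The same holds for $\rho^{m-j}$. These two sequences are independent, so they span the orthogonal complement of the bubbles.

\begin{lemma}\label{lem:slab}
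Let $m\le N-1$, assume $\zeta<1$, and put $\eta=\zeta^2/(1-\zeta^2)$. Let $\lambda\ge0$ and let $p$ be affine on $[0,m]$. Suppose that $\int(v'\varphi'+\lambda v\varphi)=\int p\varphi$ for all bubbles $\varphi$. Then some $\tilde v\in\mathcal E_m$ has the same end values as $v$ and satisfies
\[
\int\big((v'-\tilde v')^2+\lambda(v-\tilde v)^2\big)\le\eta\int\big(v'^2+\lambda v^2\big).
\]
\end{lemma}
\begin{proof}
For fixed $p$ and fixed end values, both $v$ and its best approximant depend continuously on $\lambda\ge0$. We may therefore assume $\lambda>0$, and by \eqref{eq:mid} we may work in the norm $\|\cdot\|_t$.

The reflection $j\mapsto m-j$ preserves $A$, $S$ and $\mathcal E_m$. Even and odd parts are orthogonal, so we treat them separately. Let $H$ be the functions of one parity. Let $p_0=1$ in the even case and $p_0=j-m/2$ in the odd case. Every element of $H$ is uniquely $cp_0+\varphi$ with $\varphi\in H$ a bubble. Define
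\[
\Lambda(cp_0+\varphi)=S(p_0,\varphi).
\]
Since $A(p_0,\varphi)=0$, we have $\int p_0\varphi=\Lambda(\varphi)$ and $\langle p_0,\varphi\rangle_t=t\Lambda(\varphi)$.

\emph{Step 1: reduction to a constrained minimum.}
Let $w\in H$ be the bubble with $\langle w,\varphi\rangle_t=\Lambda(\varphi)$ for all bubbles $\varphi\in H$. The equation for $v$ shows that $v=c_0p_0+\theta w$ for some $c_0,\theta\in\R$. If $\theta w=0$, take $\tilde v=v$. Otherwise, let $\tilde w$ be the orthogonal projection of $w$ onto the bubbles in $\mathcal E_m\cap H$, and take $\tilde v=c_0p_0+\theta\tilde w$. With $\Phi=\|w\|_t^2$ and $\tilde\Phi=\|\tilde w\|_t^2$,
\[
\|v-\tilde v\|_t^2=\theta^2(\Phi-\tilde\Phi).
\]
Let $G$ be the minimum of $\|\psi\|_t^2$ over $\psi\in H$ with $\Lambda(\psi)=1$. Let $\tilde G$ be the same minimum over $\mathcal E_m\cap H$. Step 2 shows that $\tilde G$ is finite, and so $\tilde\Phi>0$. When $\Lambda(\varphi)=1$, we have $\|cp_0+\varphi\|_t^2=c^2\|p_0\|_t^2+2ct+\|\varphi\|_t^2$. Minimizing over $c$ and $\varphi$ separately gives
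\[
G=\frac1\Phi-\frac{t^2}{\|p_0\|_t^2},\qquad\tilde G=\frac1{\tilde\Phi}-\frac{t^2}{\|p_0\|_t^2}.
\]
Since $\Lambda(v)=\theta\Phi$, we also have $\|v\|_t^2\ge\theta^2\Phi^2G$. Hence
\begin{equation}\label{eq:ratio}
\frac{\|v-\tilde v\|_t^2}{\|v\|_t^2}\le\frac{\Phi-\tilde\Phi}{\Phi^2G}\le\frac{1/\tilde\Phi-1/\Phi}{G}=\frac{\tilde G}{G}-1.
\end{equation}

\emph{Step 2: comparison of the minima.}
Let $z_t\in H$ represent $\Lambda$ on all of $H$ for $\langle\cdot,\cdot\rangle_t$. Then $1/G=\|z_t\|_t^2$, and $1/\tilde G$ is the squared norm of the projection of $z_t$ onto $\mathcal E_m\cap H$. The function $z_t-p_0/t$ is orthogonal to the bubbles of both parities. By \eqref{eq:harm}, it follows that $z_{t_i}\in\mathcal E_m\cap H$ for each $i$.

Moreover, $z_t$ has mean zero. This is automatic in the odd case, and follows from $\Lambda(1)=0$ in the even case. On the mean-zero functions of $H$, use $A$ as inner product. There, define $T$ and $b$ by $A(T\cdot,\cdot)=S$ and $A(b,\cdot)=\Lambda$. Wirtinger's inequality gives
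\[
0\le S(\psi,\psi)\le\int\psi^2\le\frac{m^2}{\pi^2}A(\psi,\psi),
\]
so the spectrum of $T$ lies in $[0,(N-1)^2/\pi^2]$. Also $z_t=t^{-1}(T+1/t)^{-1}b$, with $-1/t<-1/12$.

Lemma~\ref{lem:krylov} gives $\tilde z\in\spn_i\{z_{t_i}\}$ with $z_t-\tilde z=h(T)z_t$. As $h(T)$ commutes with $I+tT$, we get $\|z_t-\tilde z\|_t\le\zeta\|z_t\|_t$. Thus $1/\tilde G\ge(1-\zeta^2)/G$, and the right side of \eqref{eq:ratio} is at most $\eta$. \qed
\end{proof}

\subsection{The Zolotarev Cascade}
In a composite, the stiffness matrix does not separate into one-dimensional operators, and each slab has its own transverse modes. Lemma~\ref{lem:slab} preserves end values, so approximations made in these different bases still fit together.

\begin{lemma}\label{lem:axis}
Assume $\zeta<1$. Let $W$ be any subspace of $V\otimes V$ in the variables $(y,z)$. For an admissible problem, let $u'$ and $u''$ be the Galerkin solutions in $U\cap(V\otimes W)$ and $U\cap(X\otimes W)$. Then $\|u'-u''\|^2\le\eta\|u'\|^2$.
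\end{lemma}
\begin{proof}
Fix an $x$-slab $I$. The section of $\Gamma$ at $x$ is the same for all $x$ in the interior of $I$. Let $W_I$ be the functions of $W$ that vanish on this section. By continuity, $u'(x,\cdot)\in W_I$ on the whole closed slab.

Apart from the faces normal to $x$, the slab contributes to $a(v,w)$ the term
\[
\int_I\big(P(\partial_xv,\partial_xw)+Q(v,w)\big)\,dx .
\]
Here $P(v,w)=\iint\kappa_xvw\,dy\,dz$ is positive definite. The form $Q$ collects transverse conduction, absorption and heat transfer on faces parallel to $x$, and is positive semidefinite. Neither form depends on $x\in I$. Choose a $P$-orthonormal basis $(w_l)$ of $W_I$ that diagonalizes $Q$, with eigenvalues $\lambda_l\ge0$. On the slab, write $u'=\sum_lv_l(x)w_l(y,z)$.

For a bubble $\varphi$ on $I$, extended by zero, $\varphi\otimes w_l$ lies in $U\cap(V\otimes W)$. Testing with it gives
\[
\int_I(v_l'\varphi'+\lambda_lv_l\varphi)=f(\varphi\otimes w_l)=\int_Ip_l\varphi
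\]
for some affine $p_l$. Indeed, faces normal to $x$ do not contribute. The term containing $\partial_xu_D$ vanishes, because $\partial_xu_D$ is independent of $x$ on $I$ and $\int_I\varphi'=0$. All the remaining data are affine in $x$.

Replace each $v_l$ by the function $\tilde v_l$ of Lemma~\ref{lem:slab}, in every slab. The result $\tilde u$ equals $u'$ on every cut plane, and takes its values in $W_I$ on each slab. It is therefore continuous, vanishes on $\Gamma$, and lies in $X\otimes W$. Faces normal to $x$ contribute nothing to $\|u'-\tilde u\|^2$ and a nonnegative amount to $\|u'\|^2$. Summing Lemma~\ref{lem:slab} over all modes and slabs gives $\|u'-\tilde u\|^2\le\eta\|u'\|^2$. Finally, $u''$ is the best approximation of $u'$ in $U\cap(X\otimes W)$. \qed
\end{proof}

The protocol is now as follows. We solve the Galerkin system in $U\cap(X\otimes Y\otimes Z)$ classically, load its coefficients into the core, and apply the remeshing circuit of each axis.

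\begin{theorem}\label{thm:main}
Let $0<\varepsilon<1$, and set
\[
k=\Big\lceil\frac{\ln(20N^2)\,\ln(64/\varepsilon)}{2\pi^2}\Big\rceil,\qquad r=(2k+1)B+1=O\big(Bn\log(2/\varepsilon)\big).
\]
For every admissible problem, the protocol has the following properties.
\begin{enumerate}
\item Its output has energy accuracy at least $1-\varepsilon$.
\item The core has at most $3\lceil\log_2r\rceil$ qubits and $r^3$ nonzero real amplitudes. The remeshing circuits depend only on $N$, $\varepsilon$ and the cuts.
\item The whole circuit acts on $n$ qubits, has $O(r^3+nr^2)$ CNOT and one-qubit gates, and uses no measurement.
\item Given the constants $\rho_i$, the core amplitudes and the remeshing matrices are computed with $\operatorname{poly}(B,n,\log(1/\varepsilon))$ operations of exact real arithmetic.
\end{enumerate}
None of these bounds depends on the coefficients or on the load.
\end{theorem}
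\begin{proof}
By \eqref{eq:zeta}, $\zeta^2\le\varepsilon/4$, and so $\eta\le\varepsilon/3$. Let $u_0=u$, and let $u_1,u_2,u_3$ be the Galerkin solutions in the nested spaces
\[
U\cap(X\otimes V\otimes V)\ \supset\ U\cap(X\otimes Y\otimes V)\ \supset\ U\cap(X\otimes Y\otimes Z).
\]
Lemma~\ref{lem:axis} allows any transverse space, so it applies to each axis in turn. By orthogonality,
\[
\|u-u_3\|^2=\sum_{i=1}^3\|u_{i-1}-u_i\|^2\le3\eta\|u\|^2\le\varepsilon\|u\|^2 .
\]
This proves the first claim. The core holds the normalized coordinates of $u_3$ in the product of the three orthonormal bases of Lemma~\ref{lem:circuit}, which gives the second. Any state on $p$ qubits can be prepared with $O(2^p)$ gates \cite{SBM}, so Lemma~\ref{lem:circuit} gives the third. The fourth is proved in Appendix~\ref{app:compute}. \qed
\end{proof}

For example, take 48 qubits and a cube divided into eight boxes of arbitrary materials. For $\varepsilon=0.01$ we get $k=12$ and $r=51$. A core of 18 qubits thus guarantees 99\% accuracy on $2^{48}$ nodes. No iterative training is involved, so barren plateaus and local minima do not arise.

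\subsection{The homogeneous cube}
We now consider a problem of the type simulated in \cite{DRMK}. The cube has unit conductivity, with $\sigma=0$ and all $\beta_F=0$. Two of its sides are held at constant temperatures, which are equal if the sides meet. A third side carries a uniform flux, and so does a rectangular half of a fourth. We take $u_D$ affine, so that $a(u_D,\cdot)$ vanishes on $U$. The load is then a sum of two products of one-dimensional functionals.

In this separable case, the spaces can be reduced to tensorized rational Krylov spaces, which are well known (see e.g.\ \cite{Casulli}). We derive the constants to allow a direct comparison.

\begin{proposition}\label{prop:cube}
Let $\xi=\exp(-2\pi^2/\ln(26N^2))$, and let $k_x,k_y,k_z$ be integers with $16\xi^{k_d}<1$. For any choice of the sides and any nonzero load of the above form, a core of at most $8k_xk_yk_z$ amplitudes, remeshed as in Lemma~\ref{lem:circuit}, attains
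\[
\Acc\ge\prod_d\big(1-16\,\xi^{k_d}\big).
\]
\end{proposition}
\begin{proof}
We have $U=V_x\otimes V_y\otimes V_z$, where $V_d\subset V$ incorporates the Dirichlet ends of the axis $d$. Let $T_d$ represent $\int v'w'$ on $V_d$ for the $L^2$ inner product. Let $\mu_d$ be $\pi^2/(4(N-1)^2)$ times the number of Dirichlet ends of that axis. Poincar\'e's inequality and $\int v^2\ge A(v,v)/12$ place the spectrum of $T_d$ in $[\mu_d,12]$. In every configuration, $\mu:=\sum_d\mu_d=\pi^2/(2(N-1)^2)$.

Consider the Galerkin solution in $V_x\otimes Y'\otimes Z'$, for any $Y'\subset V_y$ and $Z'\subset V_z$. Diagonalize the transverse form as in Lemma~\ref{lem:axis}. Each mode equals $(T_x+\lambda)^{-1}b$, where $\lambda\in[\mu-\mu_x,24]$ and $b$ lies in the span of the two $x$-factors $b_1,b_2$ of the load.

Apply Lemma~\ref{lem:krylov} with $(e_1,e_2,e_3,e_4)=(-24,\mu_x-\mu,\mu_x,12)$. Then
\[
\gamma=\frac{(24+\mu_x)(12+\mu-\mu_x)}{36\mu}\le\frac8\mu+1,\qquad\text{so}\qquad16\gamma\le26N^2 .
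\]
The space $X'=\spn_{i,l}\{(T_x-y_i)^{-1}b_l\}$ has dimension at most $2k_x$. It approximates every mode with relative squared energy error at most $16\xi^{k_x}$. Replacing $V_x$ by $X'$ therefore multiplies the squared norm of the Galerkin solution by at least $1-16\xi^{k_x}$. We repeat this for $y$ and $z$.

It remains to check that Lemma~\ref{lem:circuit} applies. On the axis along which the fourth side is halved, place cuts at the two nodes next to the midpoint. On each slab of more than one cell, $b_1$ and $b_2$ act on bubbles as constant sources. Since $-y_i>0$, equations \eqref{eq:mid} and \eqref{eq:harm} show that the generators of $X'$ are piecewise of the form \eqref{eq:space}, for $k_x$ suitable rates. The other axes are treated in the same way. \qed
\end{proof}

On 15, 30 and 48 qubits, $\xi$ is below $0.1442$, $0.316$ and $0.461$ respectively. This gives Table~\ref{tab:cube}.

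\begin{table}[h]
\centering
\caption{Energy accuracy on the homogeneous cube. The first row is quoted from \cite{DRMK}. The other rows are lower bounds from Proposition~\ref{prop:cube}.}\label{tab:cube}
\begin{tabular}{|c|l|c|c|}
\hline
Qubits&Method&Parameters&Energy (\%)\\\hline
15&Hadamard Cascade, Rx-Ry-Cnot&330&mean 72.1, best 74.0\\\hline
15&$(k_x,k_y,k_z)=(3,3,4)$&288&$\ge90.0$\\\hline
15&$k_x=k_y=k_z=4$&512&$\ge97.9$\\\hline
30&$k_x=k_y=k_z=8$&4096&$\ge99.5$\\\hline
48&$k_x=k_y=k_z=11$&10648&$\ge99.0$\\\hline
\end{tabular}
\end{table}

The sides, boundary values and element matrices used in \cite{DRMK} are not listed there. Our bounds hold for all choices of sides and fluxes, with trilinear elements and the affine lifting subtracted. The table compares accuracies and parameter counts. We do not claim that our circuit is shallower on 15 qubits.

\subsection{Optimality of the core}
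We finally show that no fixed remeshing that acts axis by axis can start from a much smaller space.

\begin{theorem}\label{thm:lower}
Let the $x$-axis have exactly $B$ slabs, each of at least $2\nu$ cells, where $\nu$ is an integer. Let $\ell=\ln(1/\varepsilon)$ satisfy $4\pi<\ell<4\nu$. Suppose that $X'\subset V$ is such that, for every admissible problem with these cuts, $X'\otimes V\otimes V$ contains a state of accuracy at least $1-\varepsilon$. Then
\[
\dim X'\ge\frac{B+1}{\pi^2}\,(\ell-4\pi)\,\ln\frac{4\nu}{\ell}.
\]
\end{theorem}

For fixed $B$ and slabs of comparable length, let $N\to\infty$ and $\varepsilon\to0$ with $\ln\ell=o(\ln N)$. The lower bound is then $(B+1+o(1))\,\ell\ln N/\pi^2$, while Theorem~\ref{thm:main} gives $r=(2B+o(1))\,\ell\ln N/\pi^2$. Their ratio tends to $2B/(B+1)<2$, which equals $1$ for $B=1$.

\begin{proof}
\emph{Test problems.} Let $s_0=\ell/(2\nu)<2$. For a cut $c$ and $s\in[s_0,2]$, put $\rho=(2-s)/(2+s)$ and $u_j=\rho^{|j-c|}$. Since $0\le\rho\le e^{-s}$, we have $\rho^{2\nu}\le\varepsilon$.

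Take unit conductivity, $\Gamma=\emptyset$, all $\beta_F=0$, and $\sigma=s^2/(1-s^2/12)$. View $u$ as a function independent of $y$ and $z$. By \eqref{eq:mid} and \eqref{eq:harm}, $a(u,\cdot)$ is a linear combination of integrals over the cut planes. So $u$ solves an admissible problem with uniform fluxes on these planes.

Let $\omega\in\{1,2\}$ be the number of slabs adjacent to $c$. Summing the geometric series gives $\|u\|_{s^2}^2=2A(u,u)\le\omega s$. Take the approximant given by the hypothesis and \eqref{eq:acc}, and average it over $y$ and $z$. By Jensen's inequality, this gives $v\in X'$ with
\begin{equation}\label{eq:close}
A(u-v,u-v)\le\|u-v\|_{s^2}^2\le\varepsilon\omega s .
\end{equation}

\emph{Model vectors.} On each available side of each cut, take a window of $\nu$ cells. These $2B$ windows are disjoint. Let $\Theta v$ list the differences of $v$ in each window, moving away from the cut, and pad each list with zeros to a square-summable sequence. Then $|\Theta v|^2\le A(v,v)$, where $|\cdot|$ is the Euclidean norm.

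Let $\chi_s(j)=(\rho^{j+1}-\rho^j)/\sqrt s$ for $j\ge0$. Another geometric sum gives
\begin{equation}\label{eq:gram}
\sum_j\chi_s(j)\chi_{s'}(j)=\frac{\sqrt{ss'}}{s+s'}=\frac12\operatorname{sech}\frac{\ln s-\ln s'}2 .
\end{equation}
Let $\chi_{c,s}$ equal $\chi_s/\sqrt\omega$ in the $\omega$ sequences attached to $c$, and zero in the others. It agrees with $\Theta u/\sqrt{\omega s}$ on the first $\nu$ entries of those sequences. The remaining parts of the two vectors have disjoint supports, and each has squared norm at most $\rho^{2\nu}/2$. Together with \eqref{eq:close}, this shows that $\chi_{c,s}$ lies within $2\sqrt\varepsilon$ of $\Theta X'$.

\emph{Counting.} Let $\Delta=\pi^2/\ell$, and keep the values $s=s_0e^{i\Delta}\le2$, $i=0,1,\dots$. Over all cuts, this gives
\[
M\ge\frac{B+1}{\Delta}\ln\frac{4\nu}{\ell}
\]
vectors $\chi_{c,s}$. Vectors of different cuts are orthogonal. For a single cut, the Gram matrix is Toeplitz by \eqref{eq:gram}. The Fourier transform of $\frac12\operatorname{sech}(x/2)$ at frequency $\tau$ is $\pi\operatorname{sech}(\pi\tau)$. By Poisson summation, the Toeplitz symbol at $|\theta|\le\pi$ is
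\[
\frac\pi\Delta\sum_{l\in\mathbb Z}\operatorname{sech}\frac{\pi(\theta+2\pi l)}\Delta\ \ge\ \frac\pi\Delta e^{-\pi^2/\Delta}=\frac{\varepsilon\ell}\pi .
\]
Every Gram eigenvalue is thus at least $\varepsilon\ell/\pi$. By the Eckart--Young theorem, the squared distances of the $M$ vectors to $\Theta X'$ sum to at least $(M-\dim X')\varepsilon\ell/\pi$. They also sum to at most $4\varepsilon M$. Hence $\dim X'\ge M(1-4\pi/\ell)$. \qed
\end{proof}

\section{Conclusion}
We replaced the Hadamard step of the Cascade protocol by fixed remeshing gates built from Zolotarev's rates. The resulting warm start has energy accuracy at least $1-\varepsilon$ at every mesh size. Its cost is polynomial in the number of qubits and in $\log(1/\varepsilon)$, whatever the contrast, and its dimension per axis is optimal up to a constant factor.

The guarantee needs axis-parallel interfaces and diagonal conductivity tensors, and is useful when there are few cuts. We have not analyzed gate noise or rounding errors. Within this class, the energy is computed classically to relative error $\varepsilon$ with polylogarithmically many operations. Such problems are therefore well suited to testing hardware against known answers. A search for quantum advantage should turn to geometries that cannot be described by a few boxes.

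\appendix
\section{Computing the warm start}\label{app:compute}
We prove the fourth claim of Theorem~\ref{thm:main}. The operations counted are field operations, comparisons and square roots. The constants $\rho_i$ depend only on $N$ and $k$. No vector of length $N$ is ever formed.

\paragraph{Inner products.}
Every one-dimensional function we use is given on at most $B$ intervals by a combination of the generators \eqref{eq:space}. Nodal inner products, and the forms $A$ and $S$, reduce to sums
\[
\sum_{j=0}^mj^{\,i}\alpha^j\beta^{m-j},\qquad i\in\{0,1,2\},\quad m<N .
\]
As functions of $m$, these sums satisfy linear recurrences of bounded order with constant coefficients. Repeated squaring evaluates each of them in $O(L)$ operations.

\paragraph{Remeshing matrices.}
In Lemma~\ref{lem:circuit}, each $X_{l-1}$ is spanned by the two halves of the vectors of a basis of $X_l$. Starting from $X_L$, we obtain all the $J_l$ by Gram--Schmidt orthogonalization of at most $2R$ explicit functions per level, discarding zero vectors. The entries of $M_l$ in \eqref{eq:stage} are inner products of the same kind.

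\paragraph{Core amplitudes.}
On each axis, take the basis formed by the hat functions of the partition into slabs, together with a basis of the bubbles of $\mathcal E_m$ on each slab. Consider the products of three such functions. On any given face, the products that do not vanish identically have linearly independent restrictions. Hence $U\cap(X\otimes Y\otimes Z)$ is spanned by the products that vanish on $\Gamma$.

The Galerkin system in this basis is positive definite and has at most $r^3$ unknowns. Each matrix or load entry is a sum of $O(B^3)$ products of one-dimensional integrals and values at cuts. Gaussian elimination solves the system in $O(r^9)$ operations. A change to the orthonormal bases $J_L$ and a normalization then give the core. The same computation returns $f(u_3)=\|u_3\|^2$, which lies between $(1-\varepsilon)\|u\|^2$ and $\|u\|^2$.

\end{document}
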